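# A short proof that functional sliced inverse regression is minimax optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Tian, Huang, Lin and Liu proved that truncated functional sliced inverse regression (FSIR) estimates the central space of a multiple-index model with squared error of order $n^{-(2\beta-1)/(\alpha+2\beta)}$, and that no estimator has a better rate. We give a short proof of both statements from textbook facts. The upper bound rests on one operator inequality and never compares a sample eigenfunction with its population counterpart. The lower bound is one Gaussian likelihood calculation. The proof also removes the spacing condition on consecutive eigenvalues, widens the range of $\beta$, and replaces the probability $0.9$ in the lower bound by a probability tending to one.

## 1. The theorem and earlier proofs

### Model

Let $X$ be a centred random element of $\mathcal H=L^2[0,1]$ with $\mathbb E\|X\|^4<\infty$. Its covariance operator $\Gamma$ has eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$ and an orthonormal eigenbasis $(\phi_j)$. Put $\xi_j=\langle X,\phi_j\rangle$. The real response is
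$$Y=f(\langle b_1,X\rangle,\dots,\langle b_d,X\rangle,\varepsilon),$$
with $\varepsilon$ independent of $X$. The target is the central space $S=\operatorname{span}(b_1,\dots,b_d)$, whose dimension $d$ is fixed and known. Write
$$\mu(y)=\mathbb E[X\mid Y=y],\qquad \Gamma_e=\operatorname{var}\mu(Y),\qquad S_e=\operatorname{ran}\Gamma_e .$$
We write $P_S$ for the orthogonal projection onto $S$. For an operator $B$, $\|B\|$ is the operator norm and $s_j(B)$ is the $j$th largest singular value.

### Estimator

The estimator is that of Ferré and Yao [4]. Take $n$ independent copies $(X_i,Y_i)$, where, as in [1], $n$ is a multiple of the number of slices $H$. Sort them by $Y_i$, breaking ties at random, and cut them into $H$ slices of equal size. Let $\bar X_h$ be the mean in slice $h$ and $\bar X$ the overall mean. Let $\hat S_e$ be the span of the top $d$ eigenvectors of
$$\hat\Gamma_e=\frac1H\sum_{h=1}^H(\bar X_h-\bar X)\otimes(\bar X_h-\bar X).$$
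Let $(\hat\lambda_j,\hat\phi_j)$ be the eigenpairs of $\hat\Gamma=n^{-1}\sum_i(X_i-\bar X)\otimes(X_i-\bar X)$. For a truncation level $m$, set
$$G=\sum_{j\le m,\ \hat\lambda_j>0}\hat\lambda_j^{-1}\,\hat\phi_j\otimes\hat\phi_j,\qquad \hat S=G\hat S_e .$$

### Assumptions of [1]

Fix a small constant $\gamma\in(0,1)$. A *$\gamma$-partition* divides $\mathbb R$ into $H$ intervals whose closures each have $Y$-probability between $(1-\gamma)/H$ and $(1+\gamma)/H$.

**(A1)** For each $u\in\mathcal H$, the conditional expectation of $\langle u,X\rangle$ given the indices $\langle b_i,X\rangle$ is linear in them. Also $\operatorname{rank}\Gamma_e=d$.

**(A2)** The curve $\mu$ is continuous. For all $H\ge K$, all $\gamma$-partitions with $H$ cells and all $u\in\mathcal H$,
$$\frac1H\sum_{h=1}^H\operatorname{var}\big(\langle u,\mu(Y)\rangle\mid Y\in\text{cell }h\big)\le\frac1\tau\langle\Gamma_eu,u\rangle .$$

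**(A3)** $\mathbb E\xi_j^4\le c_1\lambda_j^2$ for all $j$.

**(A4)** $\alpha>1$, $\beta>\alpha/2+1$, $\lambda_j-\lambda_{j+1}\ge c_2j^{-\alpha-1}$ for all $j$, and
$$|\langle b,\phi_j\rangle|\le L\|b\|\,j^{-\beta}\qquad(b\in S,\ j\ge1).\tag{1}$$

In [1], (1) is stated for the generalized eigenfunctions of $\Gamma_e$ with respect to $\Gamma$. These form a basis of $S$, so the two versions differ only in the constant.

Given $\alpha,\beta,\tau$ and constants $0<c_0<C_0$, let $\mathfrak M$ be the class of laws satisfying (A1)–(A4) and
$$c_0\le s_d(\Gamma_e)\le\|\Gamma_e\|\le C_0,\qquad \|\Gamma\|\le C_0,\qquad \langle\Gamma u,u\rangle\ge c_0\|u\|^2\quad(u\in S_e).\tag{2}$$
Put $r_n=n^{-(2\beta-1)/(\alpha+2\beta)}$.

**Theorem A** ([1, Theorems 2 and 3]).

(a) *Assume (A1)–(A4) with $\tau>6\|\Gamma_e\|/s_d(\Gamma_e)$. There is $H_0\ge K$ such that, for every fixed $H>H_0$ and $m\asymp n^{1/(\alpha+2\beta)}$,*
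$$\|P_{\hat S}-P_S\|^2=O_p(r_n).$$

(b) *Let $\tau>6C_0/c_0$. There is $\vartheta>0$, depending only on $\alpha$ and $\beta$, such that for all large $n$,*
$$\inf_{\tilde S}\sup_{\mathfrak M}\mathbb P\big(\|P_{\tilde S}-P_S\|^2\ge\vartheta r_n\big)\ge0.9,$$
*where the infimum is over all estimators.*

### Earlier work

Hall and Horowitz [5] showed that $r_n$ is the minimax rate in functional linear regression. Lian [10] obtained this rate for FSIR with a discrete response. Cui and Lian [2] gave two simpler proofs of the upper rate, which emphasize the similarity with functional linear regression. I have seen only the abstract of [2], which announces no lower bound, so I make no line-by-line comparison with it. Wang and Lian [16] treat a different estimator, penalized in a reproducing kernel Hilbert space.

The only proof of all of Theorem A that I know is the one in [1]. It uses about twenty lemmas. It imports eigenfunction perturbation bounds from [5], three results on sample slices from [12], a coverage lemma from [11], and a criterion for (A2) from [7]. It also uses a $\sin\Theta$ theorem, Fano's lemma and the Varshamov–Gilbert bound. None of these results is invoked below.

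## 2. What is new

The main contribution is a short, self-contained proof of Theorem A. The proof gives two stronger statements.

Let $F$ be the distribution function of $Y$, and let $V$ be uniform on $[0,1]$ and independent of $(X,Y)$. The variable
$$U=F(Y-)+V\,\big(F(Y)-F(Y-)\big)$$
is uniform on $[0,1]$, and $Y=F^{-1}(U)$ almost surely [13]. For continuous $Y$ it is just $F(Y)$. Sorting by $U_i$ is the same as sorting by $Y_i$ with ties broken at random. Define the population slice means and their covariance by
$$\mu_h=\mathbb E\big[X\mid\lceil HU\rceil=h\big],\qquad \Lambda_H=\frac1H\sum_{h=1}^H\mu_h\otimes\mu_h .$$

**Theorem 1.** *Assume (A1), (A3) and (1), with $\alpha>1$ and $\beta\ge(\alpha+1)/2$. Suppose that $\operatorname{tr}\Gamma\le T$, that $s_d(\Lambda_H)\ge\kappa>0$, and that for some integer $q\ge2$ and some $c>0$,*
$$\lambda_j-\lambda_{qj}\ge c\,j^{-\alpha}\qquad(j\ge1).\tag{3}$$
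*Then for all $n$, all $m\ge1$ and all $t>0$,*
$$\mathbb P\left(\|P_{\hat S}-P_S\|^2>t\Big(\frac{m^{\alpha+1}}n+m^{1-2\beta}\Big)\right)\le C\Big(\frac1t+\frac{m^{2\alpha}}n\Big),$$
*where $C$ depends only on $\alpha,\beta,c,q,c_1,L,T,H,\kappa$.*

Condition (3) allows repeated eigenvalues. For example, it holds with a large $q$ whenever $\lambda_j\asymp j^{-\alpha}$. The usual restriction $\beta>\alpha/2+1$ arises from having to separate consecutive eigenvalues (see the discussion after Theorem 1 of [8]), which our proof does not do.

**Theorem 2.** *Fix $d\ge1$, $\alpha>1$, $\beta>\alpha/2+1$, $\tau>1$, $0<c_0<C_0$ and $\vartheta>0$. There are positive constants $K,c_2,L,T,A$, independent of $n$, such that for all large $n$,*
$$\inf_{\tilde S}\sup_{\mathfrak M'}\mathbb P\big(\|P_{\tilde S}-P_S\|^2\ge\vartheta r_n\big)\ge1-\exp\big(-An^{1/(\alpha+2\beta)}/32\big).$$
*Here $\mathfrak M'\subset\mathfrak M$ consists of the laws that satisfy (A2) and (A4) with these constants and have $X$ Gaussian, $Y$ continuous and $\operatorname{tr}\Gamma\le T$. If $\vartheta\le4^{-\alpha-7}(1-c_0/C_0)$, one can take $L=d^\beta$.*

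Three changes make the proof short.

1. We bound the action of $G$ on the noise directly (Lemma 1). We never estimate the difference between $G$ and its population version.
2. We work with the slice means rather than with $\hat\Gamma_e$. Their signal part lies exactly in $\Gamma S$, wherever the slice boundaries fall. The random boundaries therefore need only a law of large numbers.
3. In the lower bound, $Y$ is a fixed randomized function of the output of a Gaussian linear model. The assumptions can be checked by hand, and the likelihood is explicit.

Several ingredients are borrowed.

- The split $X=\mu(Y)+R$ is classical in sliced inverse regression [6, 12].
- The gap estimates within Lemma 1 are the elementary argument behind the Davis–Kahan theorem [3]. Wahl [15] groups eigenvalues into blocks to avoid spacing conditions in principal component regression.
- The hypercube of alternatives is from [5], and encoding several indices in one response is from [11]. I recall from [7] the device of adding Gaussian noise before discretizing and uniform noise afterwards.
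- The second-moment change of measure is standard; see [14, Chapter 2].

## 3. Preliminaries and deduction of Theorem A

We use three standard facts.

**(F1)** For compact operators, $|s_j(B)-s_j(B')|\le\|B-B'\|$ (Weyl's inequality). For an operator $B$ into $\mathcal H$, $\|B\|^2\le\sum_j\|B^*\phi_j\|^2$.

**(F2)** Always $\|P_{S'}-P_S\|\le1$. If $S'$ and $S$ have the same finite dimension, then $\|P_{S'}-P_S\|$ is the largest distance from a unit vector of $S'$ to $S$.

**(F3)** Let $\psi\in L^2([0,1];\mathbb R^d)$. The step function obtained by averaging $\psi$ over the cells of an interval partition tends to $\psi$ in $L^2$ as the mesh tends to zero. This is clear for continuous $\psi$, and follows in general because averaging is a contraction.

We also need the basic identity of Li [9]. Choose the basis $b_i$ of $S$ so that $\langle\Gamma b_i,b_l\rangle=0$ for $i\ne l$. Put $\nu_i=\langle\Gamma b_i,b_i\rangle^{1/2}$ and $Z_i=\langle b_i,X\rangle/\nu_i$. The $Z_i$ are orthonormal, so the linearity condition gives $\mathbb E[X\mid Z]=\sum_iZ_i\,\Gamma b_i/\nu_i$. Conditioning also on $\varepsilon$ changes nothing, and $Y$ is a function of $(Z,\varepsilon)$. Hence
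$$\mu(Y)=\sum_{i=1}^d\mathbb E[Z_i\mid Y]\;\Gamma b_i/\nu_i\ \in\ \Gamma S .\tag{4}$$

**Theorems 1 and 2 imply Theorem A.** Part (b) is Theorem 2 with $\vartheta=1$.

For (a), summing the gaps in (A4) from $j$ to $2j-1$ gives (3) with $q=2$ and $c=2^{-\alpha-1}c_2$. To bound $s_d(\Lambda_H)$, use the law of total variance:
$$\langle(\Gamma_e-\Lambda_H)u,u\rangle=\frac1H\sum_h\operatorname{var}\big(\langle u,\mu(Y)\rangle\mid\lceil HU\rceil=h\big).$$

- If $Y$ is continuous, these slices form a $\gamma$-partition. Then (A2) gives $\Lambda_H\succeq(1-1/\tau)\Gamma_e$ for every $H\ge K$. So any $\tau>1$ suffices, and we may take $H_0=K$.
- For arbitrary $Y$, apply (F3) to $\mu\circ F^{-1}$ to get $\|\Gamma_e-\Lambda_H\|\to0$. So $s_d(\Lambda_H)>0$ for all $H$ beyond some $H_0$ depending on the law. This covers responses with atoms, for which no $\gamma$-partition exists when $H$ is large.

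Finally, if $m\asymp n^{1/(\alpha+2\beta)}$, then $m^{\alpha+1}/n\asymp m^{1-2\beta}\asymp r_n$ and $m^{2\alpha}/n\to0$. Theorem 1 gives (a). ∎

For fixed $H\ge K$, the constant in Theorem 1 is uniform over $\mathfrak M'$, since we may take $\kappa=(1-1/\tau)c_0$. Thus the upper and lower bounds hold uniformly over one and the same class.

## 4. Proof of Theorem 1

In this section $C$ denotes constants depending only on the parameters listed in Theorem 1. Put
$$\Delta=\hat\Gamma-\Gamma,\qquad g=c\,m^{-\alpha},\qquad D=\sum_{j\le qm}\lambda_j^{-1}\phi_j\otimes\phi_j .$$
The operators $Q=I-\Gamma D$ and $\hat Q=I-G\hat\Gamma$ are orthogonal projections. They commute with $\Gamma$ and $\hat\Gamma$ respectively. Note that $D$ is truncated at $qm$ while $G$ is truncated at $m$. This offset supplies the spectral gap $g$.

**Lemma 1 (deterministic).** *Suppose $\|\Delta\|\le g/4$. Then for every operator $B$ into $\mathcal H$ with $\|B\|\le g/4$, and every $b\in S$,*
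$$\|GB\|\le2\|DB\|+\|D\Delta\|,\qquad \|\hat Qb\|\le C\big(m^{(\alpha+1)/2}\|\Delta\|+m^{1/2-\beta}\big)\|b\| .$$

*Proof.* By (3) and Weyl's inequality, $\hat\lambda_m-\lambda_{qm}\ge3g/4$. Hence $\|G\|=1/\hat\lambda_m\le4/(3g)$ and $\|G\Gamma\|=\|G\hat\Gamma-G\Delta\|\le4/3$.

Since $G=G^2\hat\Gamma=G^2(\Gamma+\Delta)$, we have
$$GQ=G\,\big[(GQ)(\Gamma Q)+G\Delta Q\big].$$
Taking norms gives $\hat\lambda_m\|GQ\|\le\lambda_{qm}\|GQ\|+\|G\Delta\|$, so $\|GQ\|\le\frac4{3g}\|G\Delta\|$. The identity $GB=(G\Gamma)(DB)+(GQ)B$ now yields
$$\|GB\|\le\tfrac43\|DB\|+\tfrac13\|G\Delta\| .$$
The choice $B=\Delta$ shows that $\|G\Delta\|\le2\|D\Delta\|$. Substituting this back proves the first bound.

For the second bound, let $j\le m/q$. Then $\lambda_j-\hat\lambda_{m+1}\ge\lambda_j-\lambda_{qj}-g/4\ge\frac34cj^{-\alpha}$. Also
$$\lambda_j\hat Q\phi_j=\hat\Gamma\hat Q\phi_j-\hat Q\Delta\phi_j,$$
and $\hat\Gamma$ has norm at most $\hat\lambda_{m+1}$ on the range of $\hat Q$. Hence $\|\hat Q\phi_j\|\le Cj^\alpha\|\Delta\|$. For a unit vector $b\in S$, (1) therefore gives
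$$\|\hat Qb\|\le C\|\Delta\|\sum_{j\le m/q}j^{\alpha-\beta}+L\Big(\sum_{j>m/q}j^{-2\beta}\Big)^{1/2}.$$
Each term of the first sum is at most $m^{(\alpha-1)/2}$, because $\beta\ge(\alpha+1)/2$. The second sum is at most $Cm^{1-2\beta}$. ∎

Now put $R_i=X_i-\mu(Y_i)$, with slice means $\bar R_h$ and overall mean $\bar R$. Define $\hat M,N:\mathbb R^H\to\mathcal H$ by
$$\hat Ma=H^{-1/2}\sum_ha_h(\bar X_h-\bar X),\qquad Na=H^{-1/2}\sum_ha_h(\bar R_h-\bar R).$$
Then $\hat\Gamma_e=\hat M\hat M^*$, and by (4), almost surely,
$$\operatorname{ran}(\hat M-N)\subset\Gamma S .\tag{5}$$

**Lemma 2 (the noise is small).** *For $B=\Delta$ and for $B=N$,*
$$\mathbb E\|B\|^2\le C/n,\qquad \mathbb E\|DB\|^2\le Cm^{\alpha+1}/n .$$

*Proof.* It suffices to show that
$$\mathbb E\|B^*\phi_j\|^2\le C\lambda_j/n\qquad(j\ge1).\tag{6}$$
Indeed, (F1) then bounds the two expectations by $Cn^{-1}\sum_j\lambda_j$ and $Cn^{-1}\sum_{j\le qm}\lambda_j^{-1}$, and (3) gives $\lambda_j\ge cj^{-\alpha}$.

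Given all the pairs $(Y_i,V_i)$, the slices are fixed and the $R_i$ are independent and centred. Therefore
$$\mathbb E\|N^*\phi_j\|^2\le\frac1H\sum_h\mathbb E\langle\bar R_h,\phi_j\rangle^2=\frac H{n^2}\sum_i\mathbb E\langle R_i,\phi_j\rangle^2\le\frac{H\lambda_j}n .$$

For $\Delta$, with bars denoting sample averages,
$$\langle\Delta\phi_j,\phi_l\rangle=\big(\overline{\xi_j\xi_l}-\mathbb E\xi_j\xi_l\big)-\bar\xi_j\bar\xi_l .$$
By Cauchy–Schwarz and (A3), the first term has second moment at most $c_1\lambda_j\lambda_l/n$. Since $\mathbb E\bar\xi_j^{\,4}\le3\,\mathbb E\xi_j^4/n^2$, the second has second moment at most $3c_1\lambda_j\lambda_l/n^2$. Summing over $l$ gives (6). ∎

**Lemma 3 (the signal is not small).** $\mathbb P\big(s_d(\hat M)<\sqrt\kappa/2\big)\le C/n$.

*Proof.* Let $Ma=H^{-1/2}\sum_ha_h\mu_h$. Then $MM^*=\Lambda_H$, so $s_d(M)\ge\sqrt\kappa$. Put
$$n_h=\#\{i:U_i\le h/H\},\qquad \tilde X_h=\frac Hn\sum_iX_i\,\mathbf 1\{\lceil HU_i\rceil=h\},\qquad \epsilon=\frac{\sqrt\kappa}{4+4H\sqrt T}.$$
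By (A3), $\mathbb E\|X\|^4\le c_1T^2$. Apply Chebyshev's inequality to averages of independent, identically distributed variables. Outside an event of probability at most $C/n$, we have for all $h$
$$\Big|\frac{n_h}n-\frac hH\Big|\le\epsilon^2,\qquad\|\tilde X_h-\mu_h\|\le\epsilon,\qquad\|\bar X\|\le\epsilon,\qquad\frac1n\sum_i\|X_i\|^2\le2T .$$
The sum defining $\bar X_h$ runs over the ranks in $(n(h-1)/H,\,nh/H]$, and the sum defining $\tilde X_h$ runs over the ranks in $(n_{h-1},n_h]$. They differ in at most $2\epsilon^2n$ terms. By Cauchy–Schwarz, $\|\bar X_h-\tilde X_h\|\le2H\sqrt T\,\epsilon$. Thus
$$\|\hat M-M\|\le\max_h\|\bar X_h-\bar X-\mu_h\|\le(2+2H\sqrt T)\epsilon=\sqrt\kappa/2 .$$
Weyl's inequality finishes the proof. ∎

**Proof of Theorem 1.** By Lemmas 2 and 3 and Markov's inequality, the event
$$\Omega=\Big\{\|\Delta\|\le\tfrac g4,\quad \|N\|\le\tfrac14\min(g,\sqrt\kappa),\quad s_d(\hat M)\ge\tfrac12\sqrt\kappa\Big\}$$
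has probability at least $1-Cm^{2\alpha}/n$. Work on $\Omega$, and let $v\in\hat S_e$ be a unit vector.

The space $\hat S_e$ is spanned by the top $d$ left singular vectors of $\hat M$. So $v=\hat Ma$ for some $a$ with $|a|\le2/\sqrt\kappa$. By (5),
$$v=\Gamma b+Na\qquad\text{for some }b\in S.$$
Since $\|Na\|\le1/2$, we have $T\|b\|\ge\|\Gamma b\|\ge1/2$. Hence $b\ne0$ and $|a|\le C\|b\|$. Now
$$Gv-b=-\hat Qb-G\Delta b+GNa .$$
Lemma 1 gives $\|Gv-b\|\le\eta\|b\|$, where
$$\eta=C\big(m^{1/2-\beta}+m^{(\alpha+1)/2}\|\Delta\|+\|D\Delta\|+\|DN\|\big)$$
does not depend on $v$.

Suppose $\eta<1$. Then $Gv\ne0$, and the sine of the angle between $Gv$ and $b$ is at most $\eta$. So $\hat S$ has dimension $d$, and each of its unit vectors lies within $\eta$ of $S$. By (F2), $\|P_{\hat S}-P_S\|\le\eta$. If $\eta\ge1$, this inequality is trivial.

By Lemma 2, $\mathbb E\eta^2\le C(m^{\alpha+1}/n+m^{1-2\beta})$. Markov's inequality completes the proof. ∎

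## 5. Proof of Theorem 2

### The family of laws

Put $\sigma^2=(1-c_0/C_0)/8$, so that $(1-4\sigma^2)C_0>c_0$. Fix an orthonormal basis $(\phi_j)$ and eigenvalues
$$C_0=\lambda_1>\dots>\lambda_d>\frac{c_0}{1-4\sigma^2},\qquad\lambda_j=c_0j^{-\alpha}\quad(j>d).$$
Let $X$ be centred Gaussian with this covariance, and put $T=\operatorname{tr}\Gamma$. The linearity condition holds, (A3) holds with $c_1=3$, and the spacing condition in (A4) holds for some $c_2>0$.

Set
$$A=\Big(\frac{512\,\vartheta}{\sigma^2}\Big)^{1/(\alpha+1)},\qquad k=\big\lceil An^{1/(\alpha+2\beta)}\big\rceil,\qquad\delta^2=\frac{\sigma^2k^\alpha}{32\,n}.$$
As $n\to\infty$, we have $k\to\infty$, $k/n\to0$ and $k\delta^2\to0$. Take $n$ so large that $d\le k\le n$, $k\le2An^{1/(\alpha+2\beta)}$ and $k\delta^2\le1$.

For $\theta\in\{-1,1\}^k$, let $S_\theta$ be the span of
$$b_1=\phi_1+p_\theta,\quad b_2=\phi_2,\ \dots,\ b_d=\phi_d,\qquad\text{where }p_\theta=\delta\sum_{j=1}^k\theta_j\phi_{k+j}.$$
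These vectors involve disjoint sets of the $\phi_j$. Define $\nu_i$ and $Z_i$ as in (4). Then $\nu_i$ does not depend on $\theta$, and $Z\sim N(0,I_d)$.

Let $\zeta\sim N(0,I_d)$ and $V'\sim\mathrm{Unif}[0,1]$ be independent of each other and of $X$. Fix a bijection $\iota:\mathbb Z^d\to\mathbb Z$, and define
$$W=Z/\sigma+\zeta,\qquad Y=2\,\iota(\lfloor W\rfloor)+V',$$
where the floor is taken coordinatewise. The noise $(\zeta,V')$ can be generated from one real variable $\varepsilon$, so this is a multiple-index model. The response is continuous, and the law of $(Z,Y)$ depends on neither $\theta$ nor $n$.

### These laws belong to $\mathfrak M'$

*The central curve.* Observing $Y$ is the same as observing $(\lfloor W\rfloor,V')$. So $\psi(y)=\mathbb E[Z\mid Y=y]$ is constant on each interval $[2l,2l+1]$, $l\in\mathbb Z$. Interpolating linearly across the gaps gives a continuous version of $\psi$, and hence of $\mu$ by (4).

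The coordinates $\psi_i(Y)=\mathbb E[Z_i\mid\lfloor W_i\rfloor]$ are independent and have a common variance $\rho$. Conditional expectation is the best predictor, and $|Z_1-\sigma\lfloor W_1\rfloor|\le\sigma(1+|\zeta_1|)$. Therefore
$$1-\rho\le\mathbb E\big(Z_1-\sigma\lfloor W_1\rfloor\big)^2\le4\sigma^2 .$$

*The rank condition and (2).* By (4),
$$\Gamma_e=\rho\sum_i\nu_i^{-2}\,\Gamma b_i\otimes\Gamma b_i,$$
and the $\Gamma b_i$ are orthogonal. The nonzero eigenvalues are thus $\rho\|\Gamma b_i\|^2/\nu_i^2$. This equals $\rho\lambda_i$ for $i\ge2$, and is at least $\rho\lambda_1/(1+k\delta^2)$ for $i=1$. Since $\rho\lambda_d>c_0$, all $d$ eigenvalues exceed $c_0$ for large $n$. The other inequalities in (2) follow from $\Gamma_e\preceq\Gamma\preceq C_0I$.

*Condition (A2).* By (4), for each $u$ there is $w\in\mathbb R^d$ with $\langle u,\mu(Y)\rangle=w\cdot\psi(Y)$. The right side of (A2) is $\rho|w|^2/\tau$. The left side is at most
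$$\frac{|w|^2}{1-\gamma}\,\mathbb E\big|\psi(Y)-\mathbb E[\psi(Y)\mid\text{cell of }Y]\big|^2 .$$
Under $U=F(Y)$, a $\gamma$-partition becomes an interval partition of $[0,1]$ with mesh at most $(1+\gamma)/H$. By (F3), the expectation above is at most $(1-\gamma)\rho/\tau$ once $H\ge K$. The function $\psi\circ F^{-1}$ is fixed, so $K$ depends on neither $\theta$ nor $n$.

*Condition (1).* A unit vector of $S_\theta$ has coefficients of size at most $1$ for $j\le d$ and at most $\delta$ for $k<j\le2k$. Its other coefficients vanish. Also
$$\delta^2(2k)^{2\beta}\le4^\beta k^{\alpha+2\beta}/n\le(4A)^{\alpha+2\beta}.$$
So (1) holds with $L=\max\{d^\beta,(4A)^{\alpha/2+\beta}\}$. If $\vartheta\le4^{-\alpha-7}(1-c_0/C_0)$, then $A\le1/4$ and $L=d^\beta$.

### No estimator recovers most of the signs

The data are a function of $n$ independent copies of $(X,W,V')$. Let $\mathbb P_\theta$ be the law of this larger sample. Let $\mathbb P_0$ be its law when $p_\theta$ is replaced by $0$ and $\nu_1$ is kept unchanged.

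Given $X$, the two laws of $W$ are Gaussian with identity covariance. Their means differ only in the first coordinate, by $\omega=\langle p_\theta,X\rangle/(\sigma\nu_1)$. This shift is a centred Gaussian variable with variance
$$v\le\frac{k\delta^2\,c_0k^{-\alpha}}{\sigma^2\lambda_1}\le\frac k{32n}\le\frac14 .$$
Consequently,
$$\mathbb E_0\Big(\frac{d\mathbb P_\theta}{d\mathbb P_0}\Big)^2=\big(\mathbb Ee^{\omega^2}\big)^n=(1-2v)^{-n/2}\le e^{2nv}\le e^{k/16}.$$

Given an estimator $\tilde S$, let $\hat\theta_j\in\{-1,1\}$ be the sign of $\langle P_{\tilde S}\phi_1,\phi_{k+j}\rangle$, with $\operatorname{sign}0=1$. Let $\mathcal A_\theta$ be the event that $\hat\theta$ and $\theta$ differ in at most $k/4$ places. For any fixed sample, the proportion of $\theta$ for which $\mathcal A_\theta$ holds is $\mathbb P(\mathrm{Bin}(k,\frac12)\le k/4)$. By Hoeffding's inequality this is at most $e^{-k/8}$. Cauchy–Schwarz now gives
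$$2^{-k}\sum_\theta\mathbb P_\theta(\mathcal A_\theta)\le\Big(e^{k/16}\;2^{-k}\sum_\theta\mathbb P_0(\mathcal A_\theta)\Big)^{1/2}\le e^{-k/32}.$$
So for some $\theta$, with $\mathbb P_\theta$-probability at least $1-e^{-k/32}$, more than $k/4$ signs are wrong.

Finally, $P_{S_\theta}\phi_1=(\phi_1+p_\theta)/(1+k\delta^2)$. Each wrong sign therefore contributes at least $\delta^2/4$ to $\|(P_{\tilde S}-P_{S_\theta})\phi_1\|^2$. Outside $\mathcal A_\theta$,
$$\|P_{\tilde S}-P_{S_\theta}\|^2\ge\frac{k\delta^2}{16}=\frac{\sigma^2k^{\alpha+1}}{512\,n}\ge\vartheta r_n .$$
This proves Theorem 2. ∎

## 6. Two by-products

**Root-$n$ consistency of $\hat S_e$.** By (4) and (A1), $S_e=\Gamma S$. When $s_d(\hat M)\ge\sqrt\kappa/2$, the decomposition $v=\Gamma b+Na$ and (F2) give $\|P_{\hat S_e}-P_{S_e}\|\le2\|N\|/\sqrt\kappa$. Under the hypotheses of Theorem 1, Lemmas 2 and 3 then yield $\mathbb E\|P_{\hat S_e}-P_{S_e}\|^2\le C/n$. This is the conclusion of [1, Theorem 1].

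**Functional linear regression.** Let $Y=\langle b,X\rangle+\varepsilon$, with $\varepsilon$ centred, square-integrable and independent of $X$. The principal component estimator of $b$ has error $-\hat Qb+Ge$, where $e=n^{-1}\sum_i\varepsilon_i(X_i-\bar X)$. Viewed as an operator $\mathbb R\to\mathcal H$, $e$ satisfies (6). So under (A3), (1) and (3), with $\beta\ge(\alpha+1)/2$ and $m\asymp n^{1/(\alpha+2\beta)}$, Lemmas 1 and 2 give squared error $O_p(r_n)$. The argument thus also reproves the Hall–Horowitz rate for that estimator.
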